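\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\n}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\xist}{\overline\xi_{\rm st}}
\newcommand{\del}{\partial}

\begin{document}

\title[Symplectic fillings of lens spaces]
{A short proof of Lisca's classification of the symplectic fillings of
lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Lisca's diffeomorphism classification of the symplectic
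fillings of a lens space with its standard contact structure. The
adjunction formula, applied to a single homology class, shows that his
list is complete. The Nakai--Moishezon criterion shows that every
manifold on the list is a filling, and a count of homology classes tells
the manifolds apart. The proof needs no Legendrian surgery, no
classification of tight contact structures and no deformation theory of
singularities.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
\label{s:intro}

Let $\xi$ be a coorientable contact structure on a closed
three--manifold $Y$, and orient $Y$ by $\xi$. A compact, connected
symplectic four--manifold $(W,\om)$ is a \emph{symplectic filling} of
$(Y,\xi)$ if $\del W$ can be identified with $Y$, as an oriented
manifold, so that $\om$ is nowhere zero on $\xi$. The filling is
\emph{strong} if, moreover, $\xi$ is induced by a Liouville vector field
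pointing out of $W$ along $\del W$. All diffeomorphisms in this paper
preserve orientations, and homology has integer coefficients.

Fix coprime integers $p>q\geq 1$, and let $G_{p,q}\subset U(2)$ be the
cyclic group generated by
$\operatorname{diag}(e^{2\pi i/p},e^{2\pi iq/p})$. The complex
tangencies of $S^3\subset\C^2$ induce the \emph{standard} contact
structure $\xist$ on $L(p,q)=S^3/G_{p,q}$. After the work of
Eliashberg~\cite{El1} on $S^3$ and of McDuff~\cite{Mc} on $L(p,1)$, the
fillings of $(L(p,q),\xist)$ were classified for all $p$ and $q$ by
Lisca~\cite{Li}. His answer is expressed through the continued fractions
$[x_1,\ldots,x_k]=x_1-1/[x_2,\ldots,x_k]$, where $[x_k]=x_k$. Define
$\bb=(b_1,\ldots,b_k)$ by
\[
\frac p{p-q}=[b_1,\ldots,b_k],\qquad b_1,\ldots,b_k\geq 2.
\]

\medskip\noindent{\bf Definition.}
A \emph{zero tuple} is a tuple $\n=(n_1,\ldots,n_k)$ of non--negative
integers with $[n_j,\ldots,n_k]>0$ for $2\leq j\leq k$ and
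$[n_1,\ldots,n_k]=0$. The set of zero tuples with $n_i\leq b_i$ for all
$i$ is denoted by $\bZ_{p,q}$.

\medskip
For $\cc\in\Z^k$, let $N(\cc)$ be the result of surgery on a linear
chain of unknots $U_1,\ldots,U_k\subset S^3$ with framings
$c_1,\ldots,c_k$. If $\n$ is a zero tuple, then
$N(\n)\cong S^1\times S^2$.

\medskip\noindent{\bf Definition.}
Given $\n\in\bZ_{p,q}$, identify $N(\n)$ with $\del(S^1\times D^3)$. For
each $i$, attach two--handles to $S^1\times D^3$ along $b_i-n_i$
unlinked meridians of $U_i$, each with framing $-1$ in the surgery
diagram. The result is called $W_{p,q}(\n)$.

\medskip
The choice of identification is immaterial, since diffeomorphisms of
$S^1\times S^2$ extend over $S^1\times D^3$~\cite{Gl}. Put
$\overline\n=(n_k,\ldots,n_1)$, and let
$\overline q\in\{1,\ldots,p-1\}$ be the inverse of $q$ modulo $p$.

\begin{theorem}[Lisca {\cite[Theorem~1.1]{Li}}]\label{t:main}
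For all coprime $p>q\geq 1$ the following hold.
\begin{enumerate}
\item Every symplectic filling of $(L(p,q),\xist)$ is diffeomorphic to
$W_{p,q}(\n)\# r\CPb$ for some $\n\in\bZ_{p,q}$ and $r\geq 0$.
\item If $\n\in\bZ_{p,q}$, then some symplectic form makes
$W_{p,q}(\n)$ a filling of $(L(p,q),\xist)$, and no class in
$H_2(W_{p,q}(\n))$ has square $-1$.
\item If $\n\in\bZ_{p,q}$ and $\n'\in\bZ_{p',q'}$, then
$W_{p,q}(\n)\# r\CPb\cong W_{p',q'}(\n')\# s\CPb$ exactly when $p'=p$,
$s=r$, and $(q',\n')$ equals $(q,\n)$ or $(\overline q,\overline\n)$.
\end{enumerate}
\end{theorem}

We give a short proof of the whole theorem. The general plan is Lisca's:
close up a filling with a string of spheres, apply McDuff's theorem,
blow the string down to two lines, and recover $\n$ by counting classes
of square $-1$. The economy is in how the three parts are carried out.

In (1), the point is that an exceptional sphere meets the string at most
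once. Lisca obtains this from a combinatorial study of the homology
classes of all the spheres~\cite[Lemma~4.3, Proposition~4.4]{Li}. Bhupal
and Ono~\cite[\S4.1]{BOn}, whose argument is the closest to ours, use
generic almost complex structures and exclude cycles of spheres by
gluing them into curves of genus one. We replace both arguments by one
line of arithmetic, Equation~\eqref{e:key}.

For (2), Lisca constructs Stein structures by Legendrian surgery and
identifies the boundary using Gompf's $\Ga$--invariant and the
Giroux--Honda classification~\cite[\S\S5--6]{Li}. Later constructions
use Milnor fibers~\cite{NP}, Lefschetz fibrations~\cite{BOz}, other
Legendrian surgery descriptions~\cite{ER}, or almost toric
fibrations~\cite[\S9.3]{Ev}. We observe that the moment polygon of the
cap used for (1) provides an ample divisor on the blown--up plane. The
cap then embeds in that surface, and its complement is the required
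filling. Blowups of the plane also describe the Milnor fibers
in~\cite{NP}, and blowups at points of a toric divisor are the starting
point in~\cite{Ev}.

For (3), Lisca extends a diffeomorphism of fillings over the caps, using
the diffeotopy groups of lens spaces. We extend only its action on
homology. A related homological criterion, and the idea of ordering the
two Heegaard solid tori, are due to N\'emethi and
Popescu--Pampu~\cite{NP}.

No lemma of~\cite{Li} or of these later papers on lens spaces is
assumed. The general results that we quote are stated where they are
needed. We do not reprove two known refinements which are not part of
Theorem~\ref{t:main}: the existence of Stein structures~\cite{Li}, and
the results on symplectic deformation types~\cite{BOn}.

Section~\ref{s:standard} presents the manifolds $W_{p,q}(\n)$ as
exteriors of certain standard strings. Section~\ref{s:strings} shows
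that every symplectic string is standard. Section~\ref{s:cap} passes
from fillings to strings and back, and Section~\ref{s:proof} assembles
the proof.

\section{Standard strings and their complements}
\label{s:standard}

This section involves only smooth topology. Its main result,
Theorem~\ref{t:standard}, requires two definitions.

\begin{defi}
A \emph{string} in an oriented four--manifold $X$ is a union
$\Ga=C_0\cup\cdots\cup C_k$, $k\geq 1$, of embedded oriented spheres
with $C_0\cdot C_0=1$, in which consecutive spheres meet once,
transversely and positively, and there are no other intersections. Its
\emph{weight} is the tuple $\cc\in\Z^k$ given by
\[
(C_0\cdot C_0,\ldots,C_k\cdot C_k)=(1,1-c_1,-c_2,\ldots,-c_k).
\]
Its \emph{exterior} is the complement of the interior of a closed
regular neighborhood $\nu(\Ga)$. A \emph{meridian} of $C_i$ is the
boundary of a normal disk of $C_i$ at a smooth point of $\Ga$. It is
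framed by the neighboring meridians.
\end{defi}

The plumbing $\nu(\Ga)$ is the trace of surgery on a chain of unknots
$U_0,\ldots,U_k$ with framings $C_i\cdot C_i$. Reverse the orientation
and blow down $U_0$, whose framing has become $-1$. This identifies the
boundary of the exterior with $N(\cc)$, and for $i\geq 1$ it identifies
the meridians of $C_i$ with $0$--framed meridians of $U_i$.

To blow up $(X,\Ga)$ at a point $x\notin C_0$, we use any complex chart
at $x$, compatible with the orientations, in which the branches of $\Ga$
through $x$ are coordinate axes. We consider three \emph{moves}.
\begin{enumerate}
\item[(A)] The point $x$ is $C_i\cap C_{i+1}$ with $1\leq i<k$, or it is
a smooth point of $\Ga$ on $C_k$. The new string is the total transform.
\item[(B)] The point $x$ is a smooth point of $\Ga$ on $C_i$, $i\geq 1$.
The new string is the proper transform.
\item[(C)] The point $x$ is not on $\Ga$, and the string is unchanged.
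\end{enumerate}
Move (B) adds $1$ to $c_i$. Move (A) performs an \emph{insertion} on the
weight:
\[
(\ldots,c_i,c_{i+1},\ldots)\mapsto(\ldots,c_i+1,1,c_{i+1}+1,\ldots)
\quad\text{or}\quad
(\ldots,c_k)\mapsto(\ldots,c_k+1,1).
\]

\begin{defi}\label{d:standard}
Two complex lines in $\CP^2$ form a string of weight $(0)$. Apply a
sequence of moves (A) to it, obtaining a pair $(X_0,\Ga_0)$ of some
weight $\n$. Then apply moves (B) and (C) at distinct points of $X_0$,
and let $r$ be the number of moves (C). Any pair diffeomorphic to the
result is called \emph{standard}, with \emph{data} $(\n,r)$.
\end{defi}

\begin{theorem}\label{t:standard}
The data of the standard pairs of weight $\bb$ are exactly the $(\n,r)$
with $\n\in\bZ_{p,q}$ and $r\geq 0$, and all of them are realized by
holomorphic blowups. If $(X,\Ga)$ is standard, of weight $\bb$ and with
data $(\n,r)$, then:
\begin{enumerate}
\item[(a)] The exterior of $\Ga$ is diffeomorphic to
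$W_{p,q}(\n)\# r\CPb$, in such a way that a meridian of $C_i$ goes to a
meridian of $U_i$ for $1\leq i\leq k$.
\item[(b)] Among the classes $e\in H_2(X)$ with $e\cdot e=-1$, exactly
$2r$ are orthogonal to $C_0,\ldots,C_k$. For $1\leq i\leq k$, exactly
$b_i-n_i$ of them satisfy $e\cdot C_j=\delta_{ij}$ for all
$0\leq j\leq k$.
\end{enumerate}
\end{theorem}

The first assertion rests on a well--known fact
(compare~\cite[Lemma~2.2]{Li}), whose proof we include.

\begin{lem}\label{l:zero}
The zero tuples are the tuples obtained from $(0)$ by insertions.
\end{lem}

\begin{proof}
Writing $[n_j,\ldots,n_k]=x_{j-1}/x_j$, we see that $\n\in\Z^k$ is a
zero tuple if and only if there are $x_1,\ldots,x_k>0$ with
\[
x_{i-1}+x_{i+1}=n_ix_i\quad(1\leq i\leq k),\qquad x_0=x_{k+1}=0.
\]
An insertion after position $i$ preserves this property: place
$x_i+x_{i+1}$ between $x_i$ and $x_{i+1}$. Conversely, let $\n$ be a
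zero tuple. If $k=1$ then $\n=(0)$. If $k\geq 2$, let $j$ be the last
index at which $x_j$ is maximal. Then $0<x_{j-1}+x_{j+1}<2x_j$, so
$n_j=1$ and $x_j=x_{j-1}+x_{j+1}$. Also $j>1$, since $j=1$ would give
$x_2=x_1$. Deleting $x_j$ exhibits $\n$ as the result of an insertion on
a shorter zero tuple, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:standard}]
By Lemma~\ref{l:zero}, the possible weights $\n$ of $\Ga_0$ are the zero
tuples. The final weight is $\bb$ precisely when $b_i-n_i\geq 0$ moves
(B) are made on each $C_i$. All the moves can be made holomorphically.
This proves the first assertion.

(a) The exterior of two lines is $B^4$ minus a neighborhood of a linear
disk, that is, $S^1\times D^3$. A move (A) does not change the exterior,
because the preimage of a regular neighborhood is a regular neighborhood
of the total transform. So the exterior $V$ of $\Ga_0$ is
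$S^1\times D^3$, with its boundary identified with $N(\n)$ as above. A
move (C) adds a summand $\CPb$.

Near the center of a move (B), take coordinates $(z,w)$ with
$C_i=\{w=0\}$ and $\nu(\Ga_0)=\{|w|\leq\epsilon\}$. On the blowup use
coordinates $(\tau,w)$ with $z=\tau w$. The preimage of $\nu(\Ga_0)$ is
the union of the bidisk $h=\{|\tau|\leq 1,\ |w|\leq\epsilon\}$ and a
regular neighborhood of the proper transform. Thus the new exterior is
$V\cup h$, where $h$ is a two--handle attached along the meridian
$\{z=0,\ |w|=\epsilon\}$. For small $\delta>0$, the handle framing is
given by the curve $z=\delta w$ and the meridian framing by the curve
$z=\delta$. The coordinates
$(\operatorname{Re}z,\operatorname{Im}z,\arg w)$ are positive on
$\del\nu(\Ga_0)$, so there the first curve makes one right--handed twist
relative to the second. Since $\del V=-\del\nu(\Ga_0)$, the handle has
framing $-1$. We have recovered the definition of $W_{p,q}(\n)$.

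(b) The class of $C_0$ and the exceptional classes of the moves form an
orthogonal basis of $H_2(X)$. Hence the classes of square $-1$
orthogonal to $C_0$ are the exceptional classes and their negatives. The
products of an exceptional class with the spheres of the string can be
read off when the class is created, since later moves only involve
classes orthogonal to it. The class of a move (A) has non--zero product
with at least two spheres, namely the new one and its predecessor. The
class of a move (B) on $C_i$ has product $\delta_{ij}$ with $C_j$. The
class of a move (C) is orthogonal to every $C_j$.
\end{proof}

\section{Blowing down symplectic strings}
\label{s:strings}

Call a string in a symplectic four--manifold \emph{symplectic} if its
spheres are symplectic and carry their symplectic orientations. We are
going to prove:

\begin{theorem}\label{t:strings}
If $\Ga$ is a symplectic string, of any weight, in a closed connected
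symplectic four--manifold $(X,\om)$, then $(X,\Ga)$ is standard.
\end{theorem}

We use the following classical facts; \cite{MS} and~\cite{We} are
general references.
\begin{enumerate}
\item[(F1)] Positive transverse intersections of symplectic surfaces can
be made $\om$--orthogonal by an isotopy through symplectic
surfaces~\cite[Lemma~2.3]{Go}. In particular, after an isotopy a
symplectic string is $J$--holomorphic for some $\om$--tame $J$.
Likewise, symplectic surfaces meeting a symplectic $(-1)$--sphere $E$
positively and transversely at distinct points can be made to agree with
fibers of a standard neighborhood of $E$. The symplectic blowdown of $E$
turns these fibers into disks in distinct complex lines through the
center of a ball (see also~\cite[\S3]{GoS}).
\item[(F2)] Distinct simple $J$--holomorphic curves intersect
positively. A simple $J$--holomorphic sphere $S$ satisfies
$c_1(S)\leq 2+S\cdot S$, with equality if and only if it is embedded.
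\item[(F3)] (McDuff~\cite{Mc}) If the closed connected symplectic
four--manifold $X$ contains a symplectic sphere $C_0$ of square $1$,
then $X$ is a symplectic blowup of $\CP^2$, with a multiple of its
standard form, at $N\geq 0$ points, and $C_0$ is a line. So $H_2(X)$ has
an orthogonal basis $l=[C_0],e_1,\ldots,e_N$ with $e_j\cdot e_j=-1$,
$c_1(l)=3$ and $c_1(e_j)=1$. For every tame $J$, each $e_j$ is a sum of
classes of simple $J$--holomorphic spheres, possibly
repeated~\cite[Lemma~3.1]{Mc}.
\item[(F4)] (Gromov~\cite{Gr}) For every tame $J$ on $\CP^2$, two
distinct points lie on a unique $J$--holomorphic sphere of degree one.
It is embedded, and depends smoothly on $J$ and on the points.
\end{enumerate}

\begin{lem}\label{l:closed}
A move applied to a standard pair gives a standard pair.
\end{lem}

\begin{proof}
In Definition~\ref{d:standard}, the exceptional spheres of the moves (B)
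and (C) miss the double points of $\Ga$ and meet $\Ga$ in finitely many
points. So an isotopy preserving $\Ga$ pushes the center of the new move
off these spheres. It is then a point of $X_0$ distinct from the other
centers. Blowups at distinct points commute, so the new move can be made
first if it is of kind (A), and together with the others if not.
\end{proof}

The next lemma is the heart of Theorem~\ref{t:main}(1). The first
paragraph of its proof follows~\cite[Lemma~4.5]{Li}
and~\cite[Lemma~4.1]{BOn}.

\begin{lem}\label{l:key}
In the setting of Theorem~\ref{t:strings}, suppose that $\Ga$ is
$J$--holomorphic for a tame $J$ and that $N\geq 1$. Then there is an
embedded $J$--holomorphic $(-1)$--sphere $E$, disjoint from $C_0$, which
either is a component of $\Ga$, or is disjoint from $\Ga$, or meets
$\Ga$ transversely in a single smooth point.
\end{lem}

\begin{proof}
Write $e_1$ as a sum of classes of simple $J$--holomorphic spheres. Each
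has non--negative product with $l$, and $e_1\cdot l=0$, so all are
disjoint from $C_0$. Since $c_1(e_1)=1$, one of them, $E$, has
$c_1(E)\geq 1$. The form is negative definite on $l^\perp$, so (F2)
gives $1\leq c_1(E)\leq 2+E\cdot E\leq 1$. Thus $E$ is embedded, with
$E\cdot E=-1$ and $c_1(E)=1$. It follows that $[E]$ is one of the $e_j$.

Now let $A=[C_1]+\cdots+[C_k]$. Since $A\cdot l=1$, we have
$A=l-\sum_j a_je_j$ with $a_j=A\cdot e_j\in\Z$. Compute
$c_1(A)-A\cdot A$ first in the basis, and then by adjunction on $k$
spheres with $k-1$ intersection points:
\begin{equation}\label{e:key}
2+\sum_j a_j(a_j-1)=c_1(A)-A\cdot A=2k-2(k-1)=2.
\end{equation}
Hence every $a_j$ is $0$ or $1$, and therefore $\sum_i E\cdot C_i\leq 1$.
If $E$ is not a component of $\Ga$, positivity of intersections finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strings}]
By (F1) we may assume that $\Ga$ is $J$--holomorphic. We use induction
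on $N$.

If $N=0$, no non--zero class is orthogonal to $l$. So $k=1$, and
$C_0,C_1$ are $J$--holomorphic spheres of degree one in $\CP^2$, meeting
at a point $x$. Join $J=J_0$ to the standard complex structure $J_1$ by
tame structures $J_t$. Let $L_t$ be the $J_t$--line through $x$ and a
second fixed point of $C_0$. Choose a path $y_t\notin L_t$ starting on
$C_1$, and let $L_t'$ be the $J_t$--line through $x$ and $y_t$. For each
$t$ the two lines meet only at $x$, and transversely. By isotopy
extension, $\Ga$ is ambient isotopic to a pair of complex lines.

If $N\geq 1$, blow down the sphere $E$ of Lemma~\ref{l:key}. By (F1),
$\Ga$ descends to a symplectic string $\Ga'$ in a closed symplectic
manifold $X'$, and $(X,\Ga)$ is obtained from $(X',\Ga')$ by one move.
The move is (A) if $E=C_i$, in which case $i\geq 2$ because $E$ misses
$C_0$. It is (B) if $E$ meets $\Ga$ in one point, and (C) if $E$ misses
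$\Ga$. The pair $(X',\Ga')$ is standard by induction, and
Lemma~\ref{l:closed} applies.
\end{proof}

\section{Compactifications of symplectic fillings}
\label{s:cap}

Both halves of the following theorem come from a single toric cap.

\begin{theorem}\label{t:fillings}
\begin{enumerate}
\item[(a)] Every symplectic filling of $(L(p,q),\xist)$ is diffeomorphic
to the exterior of a symplectic string of weight $\bb$ in a closed
connected symplectic four--manifold.
\item[(b)] Let $(X,\Ga)$ be a standard pair of weight $\bb$ and data
$(\n,0)$, constructed by holomorphic blowups. Then the exterior of $\Ga$
admits the structure of a strong filling of $(L(p,q),\xist)$.
\end{enumerate}
\end{theorem}

By a \emph{cap} we mean a closed regular neighborhood $K$ of a
symplectic string, together with a Liouville field near $\del K$ that
points into $K$ and induces $(L(p,q),\xist)$ on $\del K$. Toric
constructions of such concave neighborhoods are well known;
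see~\cite{Ev,M+}. Condition (i) below is the concave version, due to Li
and Mak~\cite{LM}, of a criterion of Gay and Stipsicz~\cite{GaS}.

\begin{prop}\label{p:cap}
There are positive integers $z_0,\ldots,z_k$, and a symplectic
four--manifold containing a symplectic string $\Ga^*=\bigcup_i C_i^*$ of
weight $\bb$ with orthogonal intersections, such that:
\begin{enumerate}
\item[(i)] the area of $C_i^*$ is $\bigl(\sum_j z_jC_j^*\bigr)\cdot C_i^*$
for $0\leq i\leq k$;
\item[(ii)] every neighborhood of $\Ga^*$ contains a cap around $\Ga^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $(m_0,\ldots,m_k)=(1,1-b_1,-b_2,\ldots,-b_k)$, and define
$u_i\in\Z^2$ by
\[
u_{-1}=(1,0),\qquad u_0=(0,-1),\qquad
u_{i-1}+m_iu_i+u_{i+1}=0\quad(0\leq i\leq k).
\]
Then $\det(u_i,u_{i+1})=-1$ for $-1\leq i\leq k$. The sequence
\[
u_0+u_1=(-1,0),\quad u_1=(-1,1),\quad u_2,\ \ldots,\ u_{k+1}
\]
obeys the recursion $v_{i+1}=b_iv_i-v_{i-1}$. As $b_i\geq 2$, the
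vectors $u_1,\ldots,u_{k+1}$ lie in the open second quadrant. The same
recursion computes the convergents of $[b_1,\ldots,b_k]$. It shows that
the second coordinate of $u_{k+1}$ is $p$ and that the sum of its
coordinates is $p-q$, so $u_{k+1}=(-q,p)$.

Thus $u_{-1},\ldots,u_{k+1},u_{-1}$ go once around the origin, in steps
smaller than $\pi$. They are therefore the inward normals of a rational
convex polygon
\[
P=\{x\in\R^2\ |\ \langle x,u_i\rangle\geq -z_i,\ -1\leq i\leq k+1\}.
\]
After a translation and a dilation, $z_{-1}=z_{k+1}=0$ and the other
$z_i$ are positive integers. Call the edges with normals
$u_0,\ldots,u_k$ the \emph{outer} edges. The $i$--th of them has lattice
length $z_{i-1}+m_iz_i+z_{i+1}$.

Define $\Phi\colon\C^2/G_{p,q}\to\R^2$ by
$\langle\Phi,u_{k+1}\rangle=\pi|\zeta_1|^2$ and
$\langle\Phi,u_{-1}\rangle=\pi|\zeta_2|^2$, where $\zeta_1,\zeta_2$ are
the coordinates of $\C^2$. Since $(0,1)=(u_{k+1}+qu_{-1})/p$, this is
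the moment map of an effective action of $\R^2/\Z^2$. Its image is the
wedge spanned by the two edges of $P$ at the origin. Perform symplectic
cuts along the outer edges, and delete the singular point $\Phi^{-1}(0)$.
The determinant condition makes the result a smooth toric manifold. Over
the outer edges lie symplectic spheres $C^*_0,\ldots,C^*_k$ meeting
orthogonally, with squares $m_i$ and with areas equal to the lattice
lengths. This gives (i).

The complement of $\Ga^*$ is an open subset of $\C^2/G_{p,q}$, and
$\Phi$ sends its radial Liouville field to the radial field of $\R^2$.
The outer edges are transverse to the latter, because $z_i>0$. Shrink
their union slightly towards the origin and round its corners, keeping
it transverse to the radial field. Over the resulting arc lies the
quotient of a star--shaped hypersurface in $\C^2$, which radial
projection identifies with $(L(p,q),\xist)$. The region between the arc
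and the outer edges is the moment image of a cap, and it can be made as
thin as we like. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fillings}]
(a) Let $(W,\om)$ be a filling. Replacing $\om$ by $-\om$ if necessary,
we may assume that $\om$ is positive on $\xist$. For a rational homology
sphere boundary, such a form can be modified in a collar so that the
filling becomes strong (\cite[Proposition~3.1]{El2}, \cite{OO},
\cite[\S6.5]{Ge}). A strong filling and a rescaled cap $K$ with the same
contact boundary glue to a closed symplectic manifold $W\cup K$, in
which $W$ is the exterior of $\Ga^*$.

(b) With the integers of Proposition~\ref{p:cap}, consider the divisor
$D=\sum_j z_jC_j$ on the smooth projective surface $X$. By (i),
$D\cdot C_i>0$ for all $i$, and so $D\cdot D>0$. Every other irreducible
curve $B\subset X$ meets $\Ga$. Indeed, if $B$ misses $C_0$, then its
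image in $\CP^2$ misses a line and must be a point. So $B$ is the
exceptional curve of a move (B), and meets some $C_i$. In all cases
$D\cdot B>0$.

By the Nakai--Moishezon criterion~\cite[Theorem~V.1.10]{Ha}, a divisor
with positive square and positive degree on every curve is ample. Hence
$X$ has a K\"ahler form Poincar\'e dual to $D$. By (i), it gives $C_i$
the same area as $C_i^*$. Use (F1) to make the intersections of $\Ga$
orthogonal. Two symplectic strings with orthogonal intersections and
equal weights and areas have symplectomorphic neighborhoods, by Moser's
argument~\cite[Theorem~3.1]{GaS}. By (ii), $X$ therefore contains a cap
around $\Ga$. The complement of its interior is the required strong
filling.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}
\label{s:proof}

\begin{proof}[Proof of (1)]
By Theorem~\ref{t:fillings}(a), a filling is the exterior of a
symplectic string of weight $\bb$. The string is standard by
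Theorem~\ref{t:strings}, so Theorem~\ref{t:standard} identifies its
exterior with some $W_{p,q}(\n)\# r\CPb$, where $\n\in\bZ_{p,q}$.
\end{proof}

\begin{proof}[Proof of (2)]
By Theorem~\ref{t:standard}, $W_{p,q}(\n)$ is the exterior of a
holomorphic standard pair $(X,\Ga)$ with data $(\n,0)$. It is a filling
by Theorem~\ref{t:fillings}(b). A class of square $-1$ in
$H_2(W_{p,q}(\n))$ would give one in $H_2(X)$ orthogonal to every $C_j$,
contradicting Theorem~\ref{t:standard}(b).
\end{proof}

\begin{proof}[Proof of (3)]
We have $p/(p-\overline q)=[b_k,\ldots,b_1]$, and the linear system in
the proof of Lemma~\ref{l:zero} shows that the reverse of a zero tuple
is a zero tuple. Reading the surgery diagram backwards gives
\begin{equation}\label{e:reverse}
W_{p,q}(\n)\cong W_{p,\overline q}(\overline\n),
\end{equation}
with $U_i$ corresponding to $U_{k+1-i}$. So the stated conditions are
sufficient.

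Conversely, let $f$ be a diffeomorphism from $W=W_{p,q}(\n)\# r\CPb$ to
$W'=W_{p',q'}(\n')\# s\CPb$. Realize $W$ as the exterior of a standard
pair $(X,\Ga)$ as in Theorem~\ref{t:standard}(a), and put $K=\nu(\Ga)$
and $Y=\del W=N(\bb)$. Primes denote the same objects for $W'$. The
group $H_2(K,Y)$ is free on the normal disks $d_0,\ldots,d_k$, with
$d_i\cdot C_j=\delta_{ij}$. Let $\mu_i=\del d_i\in H_1(Y)$ be the
classes of the meridians. They satisfy
\begin{equation}\label{e:mu}
\mu_{i-1}+(C_i\cdot C_i)\mu_i+\mu_{i+1}=0\quad(0\leq i\leq k),
\qquad\mu_{-1}=\mu_{k+1}=0.
\end{equation}
Thus $\mu_1$ generates $H_1(Y)\cong\Z/p\Z$, and each $\mu_i$ is a
multiple of $\mu_1$ with a coefficient depending only on $\bb$. Up to a
universal sign, the self--linking of $\mu_1$ is
$1/[b_1,\ldots,b_k]=(p-q)/p$ modulo $1$.

The meridians of $U_1$ and $U_k$ are the cores of the two solid tori of
a genus one Heegaard splitting of $Y$. The Heegaard torus of a lens
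space is unique up to isotopy~\cite[Th\'eor\`eme~1]{Bo}, so $f_*\mu_1$
is $\pm\mu_1'$ or $\pm\mu'_{k'}$. Applying~\eqref{e:reverse} to $W'$ if
necessary, we may assume that $f_*\mu_1=\sigma\mu_1'$ with
$\sigma=\pm 1$. It now suffices to show that $(p',q',\n',s)=(p,q,\n,r)$.

Comparing orders and self--linkings gives $p'=p$ and $q'=q$. Hence
$\bb'=\bb$, we may identify the plumbing $K'$ with $K$, and
\eqref{e:mu} gives $f_*\mu_i=\sigma\mu_i'$ for all $i$. Since
$H_2(Y)=0$, the exact sequence of $(X,Y)$ yields
\[
H_2(X)=\{(\alpha,\kappa)\in H_2(W,Y)\oplus H_2(K,Y)\ |\
\del\alpha+\del\kappa=0\}.
\]
As $Y$ is a rational homology sphere, both summands carry rational
intersection forms, and the form of $X$ is the restriction of their
orthogonal sum. The same holds for $X'$. Consequently
\[
(\alpha,\kappa)\longmapsto(\sigma f_*\alpha,\kappa)
\]
is an isometry $H_2(X)\to H_2(X')$. It preserves the products with the
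spheres of the string, since these depend only on $\kappa$. The counts
in Theorem~\ref{t:standard}(b) therefore agree for $X$ and $X'$. That
is, $2r=2s$ and $b_i-n_i=b_i-n_i'$ for every $i$.
\end{proof}

\end{document}
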